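\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Free}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\KR}{KR}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Retracts of Kantorovich--Rubinstein Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kantorovich--Rubinstein polytope of a finite metric space is the unit ball of its Lipschitz-free, or transportation cost, space. We classify the linear retracts of these polytopes, that is, the normed spaces which are $1$-complemented in the Lipschitz-free space over some finite metric space. They are exactly the centrally symmetric polytopes whose vertices, in suitable coordinates, point in algebraic directions. For instance, an octagon occurs if and only if the cross-ratio of its main diagonals is algebraic. We bound the size of the metric space from below by the degree of the number field involved, and show that the bound is attained by infinitely many regular polygons. The retracts of symmetric edge polytopes of graphs are exactly the centrally symmetric rational polytopes.
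\end{abstract}

\maketitle

\section{Introduction}

Kantorovich and Rubinstein attached to a metric space $(M,d)$ a norm which measures the cost of transporting mass between its points. All metric spaces $M$ in this article are finite and have at least two points. We write $\delta_p$, $p\in M$, for the standard basis of $\R^M$, and $\Free(M)\subseteq\R^M$ for the hyperplane of vectors with coordinate sum zero.

\begin{definition}[see \cite{Vershik}]
The \emph{Kantorovich--Rubinstein polytope} of $M$ is
\[
\KR(M)=\conv\{m_{pq}\mid p,q\in M,\ p\ne q\},\qquad\text{where}\quad m_{pq}=\frac{\delta_p-\delta_q}{d(p,q)}.
\]
The space $\Free(M)$, with $\KR(M)$ as its unit ball, is the \emph{Lipschitz-free space} over $M$.
\end{definition}

By a \emph{body} we mean a compact convex set $K=-K$ with nonempty interior in a real vector space $X$ of finite dimension $n\ge1$. The norm with unit ball $K$ is denoted by $\|\cdot\|$.

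\begin{definition}
A body $K\subseteq X$ is a \emph{retract} of a body $L\subseteq Y$ if there are linear maps $U\colon X\to Y$ and $P\colon Y\to X$ with
\[
PU=\id_X,\qquad U(K)\subseteq L,\qquad P(L)\subseteq K.
\]
\end{definition}

\begin{remark}
In this situation $U(K)=L\cap U(X)$ and $P(L)=K$. So a retract is a central section and a projection of $L$ at the same time. Equivalently, $X$ is isometric to a \emph{$1$-complemented} subspace of $Y$, that is, to the range of a projection of norm one.
\end{remark}

\begin{example}\label{ex:octagon}
For $\lambda\in\R\setminus\{0,1\}$ let $K_\lambda$ be the octagon whose vertices are the points where the unit circle meets the lines spanned by $(1,0)$, $(0,1)$, $(1,1)$ and $(1,\lambda)$. We will see that $K_{\sqrt2}$ is a retract of a Kantorovich--Rubinstein polytope and that $K_\pi$ is not.
\end{example}

\subsection{Banach space perspective}
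Lipschitz-free spaces are defined over infinite metric spaces as well. The lifting theorem of Godefroy and Kalton \cite{GK} says that for every separable Banach space $X$ the barycenter map $\Free(X)\to X$ has a linear isometric right inverse. Hence every such $X$ is $1$-complemented in a Lipschitz-free space. The right inverse is obtained by averaging over a cube, so it uses a continuum of points even if $X$ is a plane.

We ask what remains of this theorem if only finitely many points may be used: \emph{which normed spaces are $1$-complemented in $\Free(M)$ for some finite $M$?} The unit ball of such a space has to be a polytope. We have not seen the classification problem stated in this generality, but special cases have been studied. Tree metrics give the spaces $\ell_1^n$ \cite{Godard}. Khan, Mim and Ostrovskii \cite{KMO} proved that $\Free(M)$ contains a $1$-complemented isometric copy of $\ell_1^n$ as soon as $M$ has $2n$ points. They also found finite metric spaces for which $\Free(M)$ contains $\ell_\infty^3$ or $\ell_\infty^4$, and left the case of $\ell_\infty^n$ with $n\ge5$ open. Isometric copies of $\ell_\infty^n$ are automatically $1$-complemented, so this is one instance of the problem. Obstructions to such copies in particular graphs are given in \cite{OO}.

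\subsection{Combinatorial perspective}
Vershik \cite{Vershik} proposed to study finite metric spaces through the polytopes $\KR(M)$. Their faces are described in \cite{GP}, and their geometry is investigated in \cite{AFGZ}. For the path metric of a connected graph $G$, the polytope $\KR(G)$ is the \emph{symmetric edge polytope} of $G$ \cite{MHNOH,DDM}. The problem above asks which polytopes are simultaneously slices and shadows of a member of this family. Since the distances in $M$ are arbitrary real parameters, one might expect all centrally symmetric polytopes to occur. This turns out to be false for an arithmetic reason.

\subsection{Our contribution}
We solve the classification problem. Call a centrally symmetric polytope \emph{algebraic} if, in some basis, each vertex is a real multiple of a vector with algebraic coordinates. In Section~\ref{sec:retracts} we prove that
\[
\text{$K$ is a retract of some $\KR(M)$}\quad\Longleftrightarrow\quad\text{$K$ is an algebraic polytope.}
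\]
Theorem~\ref{thm:main} is more precise: it gives the answer when the distances of $M$ are confined to an arbitrary subfield of $\R$. The obstruction is also quantitative. If $K$ has dimension $n$ and is not a free sum, and if $F(K)$ is the field of definition of its vertex directions, then Theorem~\ref{thm:degree} gives
\[
|M|\ \ge\ 1+n\,[F(K):\Q].
\]

Section~\ref{sec:graphs} treats graphs. The retracts of symmetric edge polytopes are exactly the centrally symmetric rational polytopes.

In Section~\ref{sec:counting} we apply these results to examples. Almost every centrally symmetric $n$-polytope with at least $2n+4$ vertices, $n\ge 2$, is not a retract. For an odd prime $N$, the regular $2N$-gon needs exactly $N$ points, so the displayed inequality is sharp.

The proofs use several classical ideas. The obstruction is a tensor invariant in the style of Dehn \cite{Dehn}, combined with the standard fact that Galois conjugation permutes the summands of a representation defined over $\Q$. Transcendental cross-ratios play a similar role in geometric tomography \cite{GM,GG}. The construction is a discrete version of the averaging in \cite{GK}. It uses the difference identity for box splines \cite{BHR}, applied in the Minkowski space of a number field.

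\section{Preliminaries}\label{sec:prelim}
We refer to \cite{Ziegler} for background on polytopes. A polytope is \emph{defined over} a subfield $k\subseteq\R$ if its vertices have coordinates in $k$ with respect to some basis. For $k=\Q$ it is called \emph{rational}. A centrally symmetric polytope is a \emph{free sum} if it is the convex hull of two bodies lying in complementary nonzero subspaces.

A \emph{system} over a field is a tuple $(W;W_1,\dots,W_N)$ consisting of a finite-dimensional vector space and $N$ subspaces. A morphism of systems is a linear map which sends the $j$-th subspace into the $j$-th subspace for every $j$. Direct sums are formed componentwise. A nonzero system is \emph{indecomposable} if it is not a direct sum of two nonzero systems. Systems are representations of a star-shaped quiver, so the following classical result applies to them, see \cite[Chapter~I]{ASS}.

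\begin{theorem}[Krull--Schmidt]\label{thm:KS}
Every system over $\C$ is a finite direct sum of indecomposable systems. The summands are unique up to order and isomorphism.
\end{theorem}

We need a normal form for systems of lines, which goes back to Brylawski and Lucas \cite{BL}. Let $\ell_1,\dots,\ell_N$ be lines in an $n$-dimensional space, numbered so that $\ell_1,\dots,\ell_n$ span the space. Choose generators $u_j\in\ell_j$ and write
\[
u_j=\sum_{i=1}^n a_{ij}u_i\qquad(n<j\le N).
\]
Let $H$ be the bipartite graph on $\{1,\dots,N\}$ with an edge $ij$ whenever $a_{ij}\ne0$. It does not depend on the generators. Fix a forest $T$ consisting of a spanning tree of each component of $H$. We say that the matrix $A=(a_{ij})$ is in \emph{normal form} if $a_{ij}=1$ for all edges $ij$ of $T$.

\begin{lemma}\label{lem:normal}
Over any field the following holds.
\begin{enumerate}
\item[(i)] The generators can be chosen so that $A$ is in normal form.
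\item[(ii)] If two systems of lines with the same $H$ and $T$ are isomorphic, then their normal forms are equal.
\item[(iii)] If $H$ is connected, then the system is indecomposable.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescaling a generator rescales one row or one column of $A$. For (i), choose a root in each tree of $T$ and rescale the other generators in order of their distance from the root.

Consider a morphism between two systems with normal forms $A$ and $A'$. It sends $u_j$ to $c_ju'_j$ for some scalars $c_j$, and comparing coefficients gives $c_ia_{ij}=c_ja'_{ij}$. The edges of $T$ show that $c_j$ is constant on each component of $H$. For an isomorphism all $c_j$ are nonzero, and $A=A'$ follows. This proves (ii). If $H$ is connected, the same computation shows that every endomorphism is a scalar. So there is no projection onto a proper nonzero summand, which proves (iii).
\end{proof}

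\begin{definition}
Let $K$ be a centrally symmetric polytope with vertices $\pm v_1,\dots,\pm v_N$, and put $\ell_j=\R v_j$. The \emph{direction field} $F(K)\subseteq\R$ is the field generated by the entries of a normal form of $\ell_1,\dots,\ell_N$.
\end{definition}

Suppose that, in some basis, all the lines $\ell_j$ have generators with coordinates in a subfield $k$. By Lemma~\ref{lem:normal}(i) the normal form can be computed over $k$, and by (ii) we get $F(K)\subseteq k$. Thus $F(K)$ is the smallest field over which the lines can be defined, and it is independent of all choices. In particular, $K$ is algebraic if and only if $F(K)$ is a number field.

For a component $C$ of $H$ let $K_C=\conv\{\pm v_j\mid j\in C\}$. The spans of the polytopes $K_C$ form a direct sum decomposition of $X$. Each $K_C$ is a retract of $K$, by projection along the other summands. Its normal form is a block of $A$, so the fields $F(K_C)$ generate $F(K)$. If $K$ is not a free sum, then $H$ is connected.

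\section{The structure of retracts}\label{sec:retracts}
The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
Let $k$ be a subfield of $\R$. For a body $K\subseteq X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is a retract of $\KR(M)$ for some finite metric space $M$ whose distances lie in $k$.
\item[(ii)] $K$ is an algebraic polytope and is defined over $k$.
\end{enumerate}
In this case $M$ can be chosen as a subset of $X$ with the metric induced by the norm, and $P$ as the barycenter map $\mu\mapsto\sum_p\mu(p)\,p$.
\end{theorem}

Every polytope is defined over $\R$. So for $k=\R$ condition (ii) says only that $K$ is an algebraic polytope.

\subsection{A criterion}
We first express the property of being a retract in terms of vertices. Given a map $f\colon M\to X$ and a vertex $v$ of $K$, we say that $m_{pq}$ is \emph{aligned with $v$} if
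\[
f(p)-f(q)=d(p,q)\,v.
\]

\begin{proposition}\label{prop:criterion}
A body $K\subseteq X$ is a retract of $\KR(M)$ if and only if $K$ is a polytope and there are a map $f\colon M\to X$ and a linear map $U\colon X\to\Free(M)$ such that
\begin{enumerate}
\item[(i)] $\|f(p)-f(q)\|\le d(p,q)$ for all $p,q\in M$, and
\item[(ii)] for every vertex $v$ of $K$, the vector $U(v)$ is a convex combination of vectors $m_{pq}$ aligned with $v$.
\end{enumerate}
Such maps satisfy
\begin{equation}\label{eq:bary}
\sum_{p\in M}U(x)(p)\,f(p)=x\qquad\text{for all }x\in X.
\end{equation}
\end{proposition}
\begin{proof}
Let $K$ be a retract with maps $U$ and $P$. Then $K=P(\KR(M))$ is a polytope. Fix $o\in M$ and put $f(p)=P(\delta_p-\delta_o)$. We have $f(p)-f(q)=d(p,q)P(m_{pq})$, which gives (i). For a vertex $v$ write $U(v)=\sum c_{pq}m_{pq}$ as a convex combination. Then $v=\sum c_{pq}P(m_{pq})$ is a convex combination of points of $K$. As $v$ is a vertex, $P(m_{pq})=v$ whenever $c_{pq}>0$. This is (ii).

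Conversely, given $f$ and $U$, define $P(\mu)=\sum_p\mu(p)f(p)$. By (i) the map $P$ sends each $m_{pq}$ into $K$. By (ii) we have $U(v)\in\KR(M)$ and $PU(v)=v$ for every vertex $v$. Hence $U(K)\subseteq\KR(M)$, and $PU=\id_X$ because the vertices span $X$. The last identity is \eqref{eq:bary}.
\end{proof}

Since $m_{qp}=-m_{pq}$, it suffices to check (ii) for one vertex from each pair $\pm v$.

\subsection{The obstruction}
The idea is to evaluate the sum in \eqref{eq:bary} in a tensor product over a subfield of $\R$, where it retains more information. Real scalars will always act on the first tensor factor.

\begin{theorem}\label{thm:degree}
Let $K$ be an $n$-dimensional retract of $\KR(M)$ which is not a free sum. Then $F(K)$ is a number field, and
\[
|M|\ge 1+n\,[F(K):\Q].
\]
\end{theorem}
\begin{proof}
Take $f$ and $U$ as in Proposition~\ref{prop:criterion}. After a translation we may assume that $f$ vanishes at some point of $M$. Let $V\subseteq X$ be the span of $f(M)$ over $\Q$, and let $r=\dim_\Q V$. Then $r\le|M|-1$. Let $\pm v_1,\dots,\pm v_N$ be the vertices of $K$, and put $\ell_j=\R v_j$ and $V_j=V\cap\ell_j$. We proceed in three steps.

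\smallskip
\emph{Step 1: The lines $\ell_j$ form a summand of a system defined over $\Q$.}
Consider the $\R$-linear maps
\begin{align*}
\Theta&\colon X\to\R\otimes_\Q V, & \Theta(x)&=\sum_{p\in M}U(x)(p)\otimes f(p),\\
\Pi&\colon \R\otimes_\Q V\to X, & \Pi(a\otimes y)&=ay.
\end{align*}
Equation~\eqref{eq:bary} says that $\Pi\Theta=\id_X$. Write $U(v_j)=\sum c_{pq}m_{pq}$ with every $m_{pq}$ aligned with $v_j$. Then
\[
\Theta(v_j)=\sum\frac{c_{pq}}{d(p,q)}\otimes\bigl(f(p)-f(q)\bigr),
\]
and each difference $f(p)-f(q)$ in this sum lies in $V_j$. We conclude that
\begin{equation}\label{eq:summand}
\Pi\Theta=\id_X,\qquad\Theta(\ell_j)\subseteq\R\otimes_\Q V_j,\qquad\Pi(V_j)\subseteq\ell_j .
\end{equation}

\emph{Step 2: The same is true for every conjugate of the lines.}
Choose generators $u_j$ of the lines in normal form, with matrix $A$. Represent $\Theta$ and $\Pi$ by matrices, using the basis $u_1,\dots,u_n$ of $X$ and a $\Q$-basis of $V$. Let $E\subseteq\R$ be the field generated by the entries of $A$, $\Theta$ and $\Pi$. It is finitely generated and contains $F(K)$.

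The conditions \eqref{eq:summand} are polynomial equations with rational coefficients in these entries. Indeed, the second one says that $\Theta u_j$ satisfies the rational linear equations of $V_j$. The third one says that the $2\times2$ minors of the matrix $(\Pi b\mid u_j)$ vanish for every $b$ in a $\Q$-basis of $V_j$.

Let $\sigma\colon F(K)\to\C$ be a field embedding. It extends to $E$, because $E$ is finitely generated and $\C$ is algebraically closed and has infinite transcendence degree over the countable field $\sigma(F(K))$. Apply the extension to all entries. The equations are preserved, so $\sigma(\Theta)$ and $\sigma(\Pi)$ are morphisms between the systems
\[
\mathcal X^\sigma=\bigl(\C^n;\ \C\sigma(u_1),\dots,\C\sigma(u_N)\bigr)
\quad\text{and}\quad
\mathcal V=\bigl(\C\otimes_\Q V;\ \C\otimes_\Q V_1,\dots,\C\otimes_\Q V_N\bigr),
\]
and $\sigma(\Pi)\sigma(\Theta)$ is the identity. Hence $\mathcal X^\sigma$ is isomorphic to a direct summand of $\mathcal V$. Note that $\mathcal V$ does not depend on $\sigma$.

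\smallskip
\emph{Step 3: Counting conjugates.}
The matrix $\sigma(A)$ is a normal form of $\mathcal X^\sigma$, with the same graph $H$ and the same forest $T$ as $A$. The graph $H$ is connected since $K$ is not a free sum. By Lemma~\ref{lem:normal} the systems $\mathcal X^\sigma$ are indecomposable, and they are pairwise non-isomorphic because the entries of $A$ generate $F(K)$. By Theorem~\ref{thm:KS} each of them occurs in one fixed decomposition of $\mathcal V$. They have dimension $n$, so $F(K)$ has at most $r/n$ embeddings into $\C$.

A finitely generated field which is not algebraic over $\Q$ has infinitely many embeddings into $\C$. So $F(K)$ is a number field. It then has exactly $[F(K):\Q]$ embeddings, and $n\,[F(K):\Q]\le r\le|M|-1$.
\end{proof}

\begin{corollary}\label{cor:algebraic}
Every retract of a Kantorovich--Rubinstein polytope is an algebraic polytope.
\end{corollary}
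\begin{proof}
Let $K$ be a retract of $\KR(M)$. Each polytope $K_C$ from Section~\ref{sec:prelim} is a retract of $K$, and hence of $\KR(M)$. It is not a free sum, by Lemma~\ref{lem:normal}(iii). So each $F(K_C)$ is a number field, and these fields generate $F(K)$.
\end{proof}

Tensoring over the field of distances instead of $\Q$ gives the second condition in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:field}
If $K$ is a retract of $\KR(M)$ and the distances of $M$ lie in a subfield $k\subseteq\R$, then $K$ is defined over $k$.
\end{proposition}
\begin{proof}
With $f$ and $U$ as before, consider the $\R$-linear map
\[
\Theta_k\colon X\to\R\otimes_kX,\qquad\Theta_k(x)=\sum_{p\in M}U(x)(p)\otimes f(p).
\]
Let $v$ be a vertex and write $U(v)=\sum c_{pq}m_{pq}$ as a convex combination of vectors aligned with $v$. Since $d(p,q)\in k$, we get
\[
\Theta_k(v)=\sum\frac{c_{pq}}{d(p,q)}\otimes d(p,q)\,v=1\otimes v.
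\]
If some vertices $v$ are linearly independent over $k$, then the tensors $1\otimes v$ are linearly independent over $\R$. They lie in the image of $\Theta_k$, so there are at most $n$ of them. Thus the $k$-span of the vertices has a $k$-basis with at most $n$ elements. These elements span $X$ over $\R$, so they form a basis of $X$, and in this basis all vertices have coordinates in $k$.
\end{proof}

\subsection{The construction}
The converse rests on two lemmas. The first one produces transports along finitely many lattice vectors which depend linearly on the vector.

\begin{lemma}\label{lem:spline}
Let $\Gamma$ be a lattice of full rank in a finite-dimensional real vector space $Y$, and let $\Omega\subseteq\Gamma$ be finite. There are a finite set $S\subseteq\Gamma$, a linear map $L\colon Y\to\R^S$ whose values have coordinate sum zero, and probability measures $\nu_w$ on $S\cap(S-w)$ for $w\in\Omega$, such that
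\[
L(w)=\sum_p\nu_w(p)\,(\delta_{p+w}-\delta_p)\qquad\text{for all }w\in\Omega.
\]
\end{lemma}
\begin{proof}
We may assume that $Y=\R^D$ and $\Gamma=\Z^D$. Call a function $g\colon\R^D\to[0,\infty)$ a \emph{bump} if it is continuously differentiable, has compact support, and satisfies $\sum_{p\in\Gamma}g(p+y)=1$ for all $y$. An example is the function $h$ which equals $\prod_i\cos^2(\pi y_i/2)$ on $[-1,1]^D$ and vanishes elsewhere. The averaging operators
\[
(B_wg)(y)=\int_0^1g(y-tw)\,dt
\]
commute with each other and send bumps to bumps. The fundamental theorem of calculus gives
\begin{equation}\label{eq:difference}
\partial_w(B_wg)(y)=g(y)-g(y-w),
\end{equation}
where $\partial_w$ is the derivative along the vector $w$.

Let $\varphi$ arise from $h$ by applying all the operators $B_w$ with $w\in\Omega$. Let $\varphi_w$ arise by applying all of them except $B_w$. Define
\[
L(y)=-\sum_{p\in\Gamma}\partial_y\varphi(p)\,\delta_p,\qquad\nu_w(p)=\varphi_w(p).
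\]
The map $L$ is linear in $y$. Differentiating the identity $\sum_p\varphi(p+y)=1$ shows that its values have coordinate sum zero. Each $\nu_w$ is a probability measure on $\Gamma$, since $\varphi_w$ is a bump. From $\varphi=B_w\varphi_w$ and \eqref{eq:difference} we obtain
\[
L(w)=\sum_{p\in\Gamma}\bigl(\varphi_w(p-w)-\varphi_w(p)\bigr)\delta_p=\sum_{p\in\Gamma}\nu_w(p)\,(\delta_{p+w}-\delta_p).
\]
All the functions involved have compact support, so any sufficiently large finite $S\subseteq\Gamma$ will do.
\end{proof}

Irrational directions do not lie in a lattice of $X$, but algebraic ones lie in a lattice of a larger space. The second lemma lets us pass to that space while keeping all weights nonnegative.

\begin{lemma}\label{lem:idempotent}
Let $F\subseteq\R$ be a number field of degree $s$. There are positive numbers $t_0,\dots,t_s\in F$ and nonnegative numbers $q_0,\dots,q_s\in\R$ with $\sum_aq_at_a=1$, such that the element $e=\sum_aq_a\otimes t_a$ of $\R\otimes_\Q F$ satisfies
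\begin{equation}\label{eq:idempotent}
c\cdot e=\sum_aq_a\otimes t_ac\qquad\text{for all }c\in F.
\end{equation}
Here $c$ acts on the left-hand side as a real scalar.
\end{lemma}
\begin{proof}
Write $F=\Q(\alpha)$ and let $g$ be the minimal polynomial of $\alpha$. Then $\R\otimes_\Q F=\R[z]/(g)$, where $z=1\otimes\alpha$. The multiplication map $\tau(a\otimes c)=ac$ is evaluation at $z=\alpha$. Let $e$ be the class of the real polynomial
\[
\frac{g(z)}{(z-\alpha)\,g'(\alpha)}.
\]
Then $\tau(e)=1$ and $ze=\alpha e$. Every $c\in F$ is a rational polynomial in $\alpha$, so $(1\otimes c)\,e=c\cdot e$.

The point $e$ lies in the open half-space $\{\tau>0\}$ of the $s$-dimensional space $\R\otimes_\Q F$. Choose an $s$-simplex inside this half-space which contains $e$ in its interior. The set $1\otimes F$ is dense, so after a small perturbation the vertices of the simplex have the form $1\otimes t_0,\dots,1\otimes t_s$. Let $q_0,\dots,q_s$ be the barycentric coordinates of $e$. Then $t_a=\tau(1\otimes t_a)>0$ and $\sum_aq_at_a=\tau(e)=1$. The identity $(1\otimes c)\,e=c\cdot e$ is \eqref{eq:idempotent}.
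\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:algebraic} and Proposition~\ref{prop:field} show that (i) implies (ii).

Assume (ii), and let $\pm v_1,\dots,\pm v_N$ be the vertices of $K$. Apply Lemma~\ref{lem:normal}(i) over $k$, and use the first $n$ of the resulting generators $u_j$ to identify $X$ with $\R^n$. Then $F=F(K)$ is a number field contained in $k$. Moreover $u_j\in F^n$, and $v_j=c_ju_j$ with $c_j\in k$. Replacing $v_j$ by $-v_j$ if necessary, we may assume that $c_j>0$.

Take $t_a$, $q_a$ and $e$ from Lemma~\ref{lem:idempotent}. Put $Y=(\R\otimes_\Q F)^n$ and define the linear map
\[
\iota\colon X\to Y,\qquad\iota(x)=(x_1\cdot e,\dots,x_n\cdot e).
\]
We regard $F^n$ both as a subset of $X$ and, through $c\mapsto1\otimes c$, as the set of rational points of $Y$. Let $w_{ja}=t_au_j\in F^n$. Applying \eqref{eq:idempotent} to each coordinate of $u_j$ gives
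\begin{equation}\label{eq:lift}
\iota(u_j)=\sum_aq_a\,w_{ja}\qquad\text{in }Y.
\end{equation}
After clearing denominators, the finitely many vectors $w_{ja}$ lie in a full-rank lattice $\Gamma$ of $Y$ with $\Gamma\subseteq F^n$. Apply Lemma~\ref{lem:spline} to $\Omega=\{w_{ja}\}$.

Let $M$ be the resulting set $S$, viewed as a subset of $X$ with the metric induced by the norm. Let $f\colon M\to X$ be the inclusion and let $U=L\circ\iota$. Condition (i) of Proposition~\ref{prop:criterion} is clear. In $X$ we have $w_{ja}=(t_a/c_j)\,v_j$. So the points $p+w_{ja}$ and $p$ have distance $t_a/c_j$, and $m_{p+w_{ja},\,p}$ is aligned with $v_j$. By \eqref{eq:lift},
\[
U(v_j)=c_j\sum_aq_a\sum_p\nu_{w_{ja}}(p)\,(\delta_{p+w_{ja}}-\delta_p)
=\sum_a\sum_pq_at_a\,\nu_{w_{ja}}(p)\;m_{p+w_{ja},\,p}.
\]
The coefficients are nonnegative and add up to $\sum_aq_at_a=1$. This verifies condition (ii) of Proposition~\ref{prop:criterion}. Hence $K$ is a retract of $\KR(M)$, and $P$ is the barycenter map.

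It remains to check the distances. The vertices of $K$ lie in $k^n$, so the linear functionals which equal $1$ on a facet of $K$ have coefficients in $k$. The norm is the maximum of these functionals and $M\subseteq F^n\subseteq k^n$. So all distances of $M$ lie in $k$.
\end{proof}

For $k=\R$ we obtain the finite form of the Godefroy--Kalton theorem.

\begin{corollary}\label{cor:banach}
For a finite-dimensional real normed space $X\neq0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is isometric to a $1$-complemented subspace of $\Free(M)$ for some finite metric space $M$.
\item[(ii)] For some finite $M\subseteq X$ the barycenter map $\Free(M)\to X$ has a linear isometric right inverse.
\item[(iii)] The unit ball of $X$ is an algebraic polytope.
\end{enumerate}
\end{corollary}

\begin{remark}
The dual of $\Free(M)$ is the space of functions on $M$ modulo constants, with the Lipschitz norm. So the $1$-complemented subspaces of these Lipschitz spaces are, up to isometry, the spaces whose unit ball is the polar of an algebraic polytope. The obstruction is a purely isometric one, since every body can be approximated by rational polytopes.
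\end{remark}

\section{Graphs}\label{sec:graphs}
Let $G$ be a finite connected graph with at least one edge. Its symmetric edge polytope is
\[
\mathcal P_G=\conv\{\pm(\delta_p-\delta_q)\mid pq\text{ is an edge of }G\}.
\]
For the path metric, each $m_{pq}$ is the average of the edge vectors along a shortest path from $p$ to $q$. Therefore $\mathcal P_G=\KR(G)$.

\begin{theorem}\label{thm:graphs}
A body is a retract of a symmetric edge polytope if and only if it is a rational polytope.
\end{theorem}
\begin{proof}
The distances in a graph are integers, so a retract of $\mathcal P_G$ is rational by Proposition~\ref{prop:field}.

Conversely, a rational polytope $K$ is algebraic. By Theorem~\ref{thm:main} it is a retract of $\KR(M)$ for a metric space $M$ with rational distances. Scaling the metric only dilates $\KR(M)$, so we may assume that the distances are integers. Take $f$ and $U$ as in Proposition~\ref{prop:criterion}.

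Form a graph $G$ by joining any two points $p,q\in M$ by a path of length $d(p,q)$ whose inner vertices are new. By the triangle inequality, the path metric of $G$ restricts to $d$ on $M$. Extend $f$ to $G$ by linear interpolation along each of these paths. Adjacent vertices are then sent to points at distance at most one, so the extension satisfies condition (i) of Proposition~\ref{prop:criterion}. The map $U$, followed by the inclusion $\Free(M)\subseteq\Free(G)$, still satisfies condition (ii). Hence $K$ is a retract of $\mathcal P_G$.
\end{proof}

The difference between graphs and general metric spaces is visible already in the face lattice.

\begin{corollary}
There is a retract $K$ of a Kantorovich--Rubinstein polytope such that no polytope combinatorially equivalent to $K$ is a retract of a symmetric edge polytope.
\end{corollary}
\begin{proof}
Perles constructed a polytope $Q$ with vertex coordinates in $\Q(\sqrt5)$ whose combinatorial type has no rational realization, see \cite[Section~6.5]{Ziegler}. Let $K$ be the convex hull of $Q\times\{1\}$ and $(-Q)\times\{-1\}$. It is algebraic and has $Q$ as a facet. So it has no rational realization either, and the claim follows from Theorems~\ref{thm:main} and~\ref{thm:graphs}.
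\end{proof}

\begin{remark}
Neither sections nor projections alone detect any arithmetic. Every centrally symmetric polytope is a projection of a cross-polytope, which is the symmetric edge polytope of a tree. It is also a central section of a cube, and Theorem~\ref{thm:graphs} applies to cubes of every dimension, which covers the case of $\ell_\infty^n$ from \cite{KMO}. So every centrally symmetric polytope is a projection of one symmetric edge polytope and a section of another. The restrictions found above come from asking for both in a compatible way.
\end{remark}

\section{Counting points}\label{sec:counting}
We finish with families for which the theorems can be evaluated explicitly. For a body $K$ let $\rho(K)$ be the least size of a metric space $M$ such that $K$ is a retract of $\KR(M)$. We put $\rho(K)=\infty$ if there is no such space.

\subsection{Polytopes with few vertices}
The obstruction appears as soon as the vertex directions have a continuous invariant.

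\begin{proposition}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If an $n$-dimensional centrally symmetric polytope $K$ has at most $2n+2$ vertices, then $\rho(K)<\infty$.
\item[(ii)] If $N\ge n+2$, then $\rho(\conv\{\pm v_1,\dots,\pm v_N\})=\infty$ for almost every choice of points $v_1,\dots,v_N$ on the unit sphere of $\R^n$.
\item[(iii)] A centrally symmetric polygon $K$ has $\rho(K)<\infty$ if and only if the cross-ratio of any four of its main diagonals is algebraic.
\end{enumerate}
\end{proposition}
\begin{proof}
In (i) the matrix $A$ has at most one column. So $H$ is a forest, the normal form has entries $0$ and $1$, and $F(K)=\Q$.

In (ii) all the points $\pm v_j$ are vertices. For almost every choice, $v_1,\dots,v_n$ is a basis and all entries of $A$ are nonzero. The quotient
\[
\frac{a_{1,n+1}\,a_{2,n+2}}{a_{1,n+2}\,a_{2,n+1}}
\]
does not change when generators are rescaled, so it lies in $F(K)$. It is a nonconstant quotient of analytic functions on a product of spheres. Each of its level sets has measure zero, and there are only countably many algebraic numbers.

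For (iii), polygons with at most six vertices are covered by (i). Otherwise we may choose the normal form with generators $(1,0)$, $(0,1)$, $(1,1)$ and $(1,\lambda_j)$ for $j\ge4$. Each $\lambda_j$ is a cross-ratio of four main diagonals, and every such cross-ratio lies in $F(K)=\Q(\lambda_4,\dots,\lambda_N)$. In all three cases the claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
The octagon $K_\lambda$ of Example~\ref{ex:octagon} has direction field $\Q(\lambda)$. Hence $\rho(K_\pi)=\infty$, while Theorems~\ref{thm:main} and~\ref{thm:degree} give
\[
2s+1\le\rho\bigl(K_{2^{1/s}}\bigr)<\infty\qquad\text{for all }s\ge1.
\]
So even when $\rho(K)$ is finite, it cannot be bounded in terms of the dimension and the number of vertices of $K$.
\end{example}

\subsection{Reflection groups}
In the presence of reflections, a single orbit can replace the large set produced by Lemma~\ref{lem:spline}.

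\begin{proposition}\label{prop:reflection}
Let $W$ be a finite group of orthogonal maps acting irreducibly on $\R^n$. Let $K\subseteq\R^n$ be a centrally symmetric $n$-polytope such that, for each vertex $v$, the reflection in $v^\perp$ belongs to $W$. Then $\rho(K)\le|M|$ for every nonzero orbit $M$ of $W$.
\end{proposition}
\begin{proof}
Give $M$ the metric induced by the norm of $K$, and let $f$ be the inclusion. The vector $\sum_{p\in M}p$ is fixed by $W$, so it is zero. The map $x\mapsto\sum_p\langle x,p\rangle p$ is symmetric, positive semidefinite and nonzero, and it commutes with $W$. By irreducibility it is multiplication by some $\gamma>0$. Therefore
\[
U(x)=\frac1\gamma\sum_{p\in M}\langle x,p\rangle\,\delta_p
\]
defines a linear map into $\Free(M)$, and $U(x)$ has barycenter $x$.

Let $v$ be a vertex and let $R$ be the reflection in $v^\perp$. Pairing $p$ with $Rp$ gives
\[
U(v)=\frac1\gamma\sum_{\langle v,p\rangle>0}\langle v,p\rangle\,(\delta_p-\delta_{Rp}).
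\]
In each term $p-Rp$ is a positive multiple of $v$. So $U(v)$ is a nonnegative combination of vectors $m_{p,Rp}$ aligned with $v$. Each of them has barycenter $v$, and so does $U(v)$. Thus the coefficients add up to one, and Proposition~\ref{prop:criterion} applies.
\end{proof}

This shows that the bound of Theorem~\ref{thm:degree} is attained for direction fields of arbitrarily large degree.

\begin{theorem}
Let $N$ be an odd prime and let $K$ be the regular $2N$-gon. Then
\[
\rho(K)=N=1+2\,[F(K):\Q].
\]
\end{theorem}
\begin{proof}
The reflections in the lines $v^\perp$, for the vertices $v$ of $K$, generate the symmetry group of a regular $N$-gon. The vertices of this $N$-gon form an orbit, so $\rho(K)\le N$ by Proposition~\ref{prop:reflection}.

Since $K$ is not a free sum, Theorem~\ref{thm:degree} gives $1+2\,[F(K):\Q]\le\rho(K)$. It remains to show that $[F(K):\Q]\ge(N-1)/2$, which is trivial for $N=3$. For $N\ge5$ put $\theta=\pi/N$ and $u_j=(\cos j\theta,\sin j\theta)$. The field $F(K)$ contains the cross-ratio
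\[
\frac{\det(u_0,u_2)\det(u_1,u_3)}{\det(u_0,u_1)\det(u_2,u_3)}=\frac{\sin^22\theta}{\sin^2\theta}=2+2\cos\frac{2\pi}N,
\]
and this number has degree $(N-1)/2$ over $\Q$.
\end{proof}

\end{document}
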